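\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Xset}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{A short proof of the non-asymptotic deviation inequalities for smoothed additive functionals in state-space models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forward Filtering Backward Smoothing (FFBS) and Forward Filtering Backward Simulation (FFBSi) estimate smoothed additive functionals of a state-space model from $T$ observations and $N$ particles. Dubarry and Le Corff proved $\rmL_q$ bounds and exponential deviation inequalities for both estimators which, under strong mixing, are governed by the ratio $T/N$. We give a short proof of these results in their full generality. Both follow from one bound on the Laplace transform of the error, and the only result we quote to obtain it is Hoeffding's lemma. The proof gives explicit constants and shows that the error has Gaussian tails beyond a threshold of order $T/N$.
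\end{abstract}

\section{Introduction}
\label{sec:intro}

In a state-space model, a Markov chain $\{X_t\}_{t\ge0}$ is seen only through noisy observations $\{Y_t\}_{t\ge 0}$. Fitting such a model by gradient ascent or by the EM algorithm requires the conditional expectation, given $Y_0,\dots,Y_T$, of sums such as
\[
\sum_{t=1}^T h_t(X_{t-1},X_t)\,;
\]
see \cite{CMR}. These expectations are rarely available in closed form. The FFBS algorithm \cite{DGA} and the FFBSi algorithm \cite{GDW} approximate them by running a filter with $N$ particles and then reweighting, or sampling, paths through the particles backward in time.

For strongly mixing models, Del Moral, Doucet and Singh bounded the $\rmL_q$ error of the FFBS by a multiple of $T/\sqrt N$ \cite{DDSa}, and its mean square error in terms of $T/N$ \cite{DDSb}. Douc, Garivier, Moulines and Olsson \cite{DGMO} obtained time-uniform bounds for the marginal smoothing distributions. Dubarry and Le Corff \cite{DL} then proved an $\rmL_q$ bound of order $\sqrt{T/N}+T/N$ for every $q\geq2$, together with an exponential inequality. Their results cover both algorithms, auxiliary particle filters, and summands depending on any number of consecutive states. Related work includes the concentration theory of \cite{DR,DHW}, which rests on second-order expansions and extends to backward particle models, and the asymptotic variance and mean square bounds of \cite{OW,DC}, which apply to other backward samplers.

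The proof in \cite{DL} writes the error as a telescoping sum and splits each term into a martingale difference and a remainder. The martingale is handled by two nested applications of Burkholder's inequality, and the remainder by a factorization into three terms. The FFBSi needs its own forgetting lemma and two more applications of Burkholder's inequality. Each part is then estimated again for the exponential inequality. Along the way, three lemmas of \cite{DGMO} are used.

The proof given here keeps the telescoping sum and makes two changes. First, we write the exact smoother and the FFBS as values of the same map, which turns $T+1$ measures on the state space into a law on paths. This form is symmetric under time reversal and contains no backward kernels. One deterministic lemma about changing a single measure then supplies all the forgetting needed for both algorithms. Second, we do not split the terms of the sum. Each is the error of a self-normalized average, whose Laplace transform can be bounded directly in a few lines. These bounds multiply, and both theorems of \cite{DL} are read off from the product.

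The ingredients have the following sources. The telescoping sum is that of \cite{DDSa,DGMO,DL} in other notation, and goes back to \cite{DG} for the filter. The coefficients $c_t$ in \eqref{eq:ct} and the way they are summed are taken from \cite{DL}, and the forgetting estimate is Doeblin's classical argument. Product weights on a grid of particles appear in embedded hidden Markov models \cite{Neal} and, more recently, in \cite{BNL}. Dividing by a mixture density is the device of the marginal particle filter \cite{KFD}. The treatment of the backward draws is the usual martingale method \cite{KR}. Self-normalized averages are known to have bias $O(1/N)$ \cite{APSS} and, for bounded weights, Gaussian tails (see for instance \cite{CSTMO}); Lemma~\ref{lem:ratio} puts these two facts into one inequality. The contribution of this paper is the short route through these ingredients, and the sharper tail bound that comes with it.

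Section~\ref{sec:framework} defines the estimators and Section~\ref{sec:results} states the two theorems. They are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. The lemma on self-normalized averages is proved in Appendix~\ref{sec:app}.

\section{Framework}
\label{sec:framework}

Let $(\Xset,\mathcal X)$ be a measurable space, $\chi$ a probability measure on it, and $M(x,\rmd y)=m(x,y)\lambda(\rmd y)$ a Markov kernel. Let $\{g_t\}_{t\ge0}$ be positive measurable functions on $\Xset$. In a hidden Markov model, $g_t$ is the likelihood of the observation $Y_t$, which is held fixed. We write $\nu[f]=\int f\,\rmd\nu$, $x_{s:t}=(x_s,\dots,x_t)$, $|f|_\infty=\sup|f|$ and $\osc(f)=\sup f-\inf f$. The smoothing distribution is the probability measure
\begin{equation}
\label{eq:smooth}
\phi_{0:T|T}(\rmd x_{0:T})\propto\chi(\rmd x_0)g_0(x_0)\prod_{t=1}^T M(x_{t-1},\rmd x_t)g_t(x_t)\,.
\end{equation}
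Given integers $0\le r\le T$ and bounded measurable functions $h_r,\dots,h_T$ on $\Xset^{r+1}$, the quantity to be estimated is $\phi_{0:T|T}[S]$, where
\begin{equation}
\label{eq:S}
S(x_{0:T})=\sum_{s=r}^T h_s(x_{s-r:s})\,.
\end{equation}

\paragraph{Forward pass}
Both algorithms start with the auxiliary particle filter \cite{PS}. It is specified by an initial distribution $P_0\gg\chi$, positive adjustment functions $\vartheta_t$, and positive transition densities $p_t$ with respect to $\lambda$. Its weight functions are
\[
\omega_0(x)=\frac{\rmd\chi}{\rmd P_0}(x)\,g_0(x)\,,\qquad
\omega_t(x,y)=\frac{m(x,y)g_t(y)}{\vartheta_t(x)p_t(x,y)}\quad(t\ge1)\,.
\]
As is implicit in \cite{DL}, we take $\omega_0>0$, so that the initial weights cannot all vanish.

The particles $\xi_0^1,\dots,\xi_0^N$ are drawn independently from $P_0$ and receive the weights $\omega_0^\ell=\omega_0(\xi_0^\ell)$. Let $\F_t$ be generated by the particles and weights up to time $t$, and let $\F_{-1}$ be trivial. For $t\ge1$, given $\F_{t-1}$, the pairs $(I_t^\ell,\xi_t^\ell)$, $1\le\ell\le N$, are drawn independently from
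\begin{equation}
\label{eq:proposal}
\Prob\big(I_t^\ell=i,\ \xi_t^\ell\in\rmd y\,\big|\,\F_{t-1}\big)
=\frac{\omega_{t-1}^i\vartheta_t(\xi_{t-1}^i)}{\sum_{k=1}^N\omega_{t-1}^k\vartheta_t(\xi_{t-1}^k)}\,p_t(\xi_{t-1}^i,y)\lambda(\rmd y)\,,
\end{equation}
and the new weights are $\omega_t^\ell=\omega_t(\xi_{t-1}^{I_t^\ell},\xi_t^\ell)$.

\subsection{The forward filtering backward smoothing algorithm}

The FFBS assigns to each sequence of indices $j_{0:T}\in\{1,\dots,N\}^{T+1}$ the probability
\begin{equation}
\label{eq:ffbs}
\frac{\omega_T^{j_T}}{\sum_{k=1}^N\omega_T^k}\ \prod_{t=1}^T
\frac{\omega_{t-1}^{j_{t-1}}\,m(\xi_{t-1}^{j_{t-1}},\xi_t^{j_t})}{\sum_{k=1}^N\omega_{t-1}^k\,m(\xi_{t-1}^k,\xi_t^{j_t})}\,.
\end{equation}
Denote by $\phi^N_{0:T|T}$ the resulting law of the path $(\xi_0^{j_0},\dots,\xi_T^{j_T})$. The FFBS estimator is $\phi^N_{0:T|T}[S]$.

\subsection{The forward filtering backward simulation algorithm}

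Given $\F_T$, the FFBSi draws $N$ independent paths from $\phi^N_{0:T|T}$. Denote their empirical measure by $\widetilde\phi^N_{0:T|T}$. The FFBSi estimator is $\widetilde\phi^N_{0:T|T}[S]$.

\section{Non-asymptotic deviation inequalities}
\label{sec:results}

We work under the assumptions of \cite{DL}, except that we do not need the densities $p_t$ to be bounded.

\begin{itemize}
\item[\textbf{A1}]
\begin{enumerate}[(i)]
\item $\sigma_-\le m\le\sigma_+$ on $\Xset^2$, for constants $0<\sigma_-<\sigma_+<\infty$.
\item For a constant $c_->0$, we have $\chi[g_0]\ge c_-$ and $\int M(x,\rmd y)g_t(y)\ge c_-$ for all $x\in\Xset$ and $t\ge1$.
\end{enumerate}
\item[\textbf{A2}] The functions $g_t$ are positive and $\sup_{t\ge0}|g_t|_\infty<\infty$.
\item[\textbf{A3}] The constants $\bar\omega=\sup_{t\ge0}|\omega_t|_\infty$ and $\bar\vartheta=1\vee\sup_{t\ge1}|\vartheta_t|_\infty$ are finite.
\end{itemize}

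Set
\[
\kappa=\frac{\sigma_+}{\sigma_-}\,,\qquad \rho=1-\frac1\kappa\,,\qquad K=\frac{\kappa^3\bar\omega\bar\vartheta}{c_-}\,.
\]
Since $c_-\le\chi[g_0]=P_0[\omega_0]\le\bar\omega$, we have $K\ge1$. With $\Theta_{r,T}=(r+1)\{(r+1)\wedge(T-r+1)\}$, the errors will be measured by
\begin{equation}
\label{eq:bv}
b=\frac{2\kappa K^2(r+1)}{N}\sum_{s=r}^T\osc(h_s)\,,\qquad
v=\frac{16\kappa^2K^2\Theta_{r,T}}{N}\sum_{s=r}^T\osc(h_s)^2\,.
\end{equation}
If every $h_s$ is constant, both estimators are exact. We exclude this case, so $b,v>0$. In both theorems, $N\ge1$ is arbitrary and $\Delta$ stands for either of the errors
\[
\Delta^N=\phi^N_{0:T|T}[S]-\phi_{0:T|T}[S]\,,\qquad
\widetilde\Delta^N=\widetilde\phi^N_{0:T|T}[S]-\phi_{0:T|T}[S]\,.
\]

\begin{theorem}
\label{th:Lq}
Under A1--3, $\|\Delta\|_q\le b+\sqrt{qv}$ for every $q\ge2$. In particular, with $C=4\kappa K^2\sqrt q$,
\begin{equation}
\label{eq:Lq}
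\|\Delta\|_q\le\frac{C}{\sqrt N}\,\Upsilon^N_{r,T}\Big(\sum_{s=r}^T\osc(h_s)^2\Big)^{1/2},
\end{equation}
where $\Upsilon^N_{r,T}=\sqrt{\Theta_{r,T}}+(r+1)\sqrt{(T-r+1)/N}$.
\end{theorem}

\begin{remark}
Inequality \eqref{eq:Lq} is \cite[Theorem~1]{DL}, with the same $\Upsilon^N_{r,T}$ and an explicit constant. For fixed $r$ and uniformly bounded oscillations, $b$ and $v$ are both $O((T+1)/N)$.
\end{remark}

The proof is based on the following construction. For a family $\nu=(\nu_0,\dots,\nu_T)$ of finite nonzero measures on $\Xset$, define
\begin{equation}
\label{eq:Phi}
\Gamma_\nu(\rmd x_{0:T})=\prod_{t=1}^Tm(x_{t-1},x_t)\prod_{t=0}^T\nu_t(\rmd x_t)\,,\qquad
\Phi_\nu=\frac{\Gamma_\nu}{\Gamma_\nu[\1]}\,.
\end{equation}
The smoothing distribution is $\Phi_\mu$ for a deterministic family $\mu$. The FFBS is $\Phi_{\mu^N}$, where $\mu_t^N$ is a conditionally unbiased importance sampling estimate of $\mu_t$. Replacing $\mu_t$ by $\mu^N_t$ for $t=0,1,\dots,T$ in turn expresses $\Delta^N$ as a sum of $T+1$ errors of self-normalized averages. Adding up the bounds on their log-Laplace transforms gives $\log\E[\rme^{\theta\Delta}]\le|\theta|b+\theta^2v/2$, which also implies the second theorem.

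\begin{theorem}
\label{th:exp}
Under A1--3, for every $u>0$,
\begin{equation}
\label{eq:gauss}
\Prob\{|\Delta|>b+u\}\le2\exp\Big(-\frac{u^2}{2v}\Big)\,.
\end{equation}
In particular, with $C=(128\kappa^2K^2)^{-1}$, for every $\varepsilon>0$,
\begin{multline}
\label{eq:exp}
\Prob\{|\Delta|>\varepsilon\}\le
2\exp\Big(-\frac{CN\varepsilon^2}{\Theta_{r,T}\sum_{s=r}^T\osc(h_s)^2}\Big)\\
+8\exp\Big(-\frac{CN\varepsilon}{(r+1)\sum_{s=r}^T\osc(h_s)}\Big)\,.
\end{multline}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:exp} contains \cite[Theorem~2]{DL}, and \eqref{eq:gauss} is stronger. For example, fix $r$, let $\osc(h_s)=1$ for all $s$, and take $\varepsilon=\delta(T-r+1)$. The second term of \eqref{eq:exp} then does not decrease with $T$. By contrast, \eqref{eq:gauss} gives a bound of the form $2\exp\{-C'N(T-r+1)\delta^2\}$ as soon as $\delta\ge4\kappa K^2(r+1)/N$.
\end{remark}

\section{Proof of Theorem~\ref{th:Lq}}
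\label{sec:proof1}

We begin by identifying the two families of measures. Let $\mu_0=g_0\chi$ and $\mu_t=g_t\lambda$ for $t\ge1$. These are finite by A2, because A1(i) forces $\lambda(\Xset)\le1/\sigma_-$. Let $d_0=1$ and
\[
d_t(y)=\frac{\sum_{k}\omega_{t-1}^k\,m(\xi_{t-1}^k,y)}{\sum_{k}\omega_{t-1}^k\,\vartheta_t(\xi_{t-1}^k)}\quad(t\ge1)\,,
\]
and set
\[
w_t^\ell=\frac{\omega_t^\ell}{d_t(\xi_t^\ell)}\,,\qquad
\mu_t^N=\frac1N\sum_{\ell=1}^Nw_t^\ell\,\delta_{\xi_t^\ell}\,.
\]

\begin{lemma}
\label{lem:product}
We have $\phi_{0:T|T}=\Phi_\mu$ and $\phi^N_{0:T|T}=\Phi_{\mu^N}$. Given $\F_{t-1}$, the pairs $(w_t^\ell,\xi_t^\ell)$ are i.i.d., and for every bounded measurable $f$,
\begin{equation}
\label{eq:weights}
\E\big[w_t^\ell f(\xi_t^\ell)\,\big|\,\F_{t-1}\big]=\mu_t[f]\,,\qquad
0<w_t^\ell\le\kappa^{-2}K\mu_t[\1]\,.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:smooth}. In the product in \eqref{eq:ffbs}, the $t$-th denominator equals $d_t(\xi_t^{j_t})$ up to a factor that does not depend on $j_{0:T}$. So \eqref{eq:ffbs} is proportional to $\prod_{t=0}^Tw_t^{j_t}\prod_{t=1}^Tm(\xi_{t-1}^{j_{t-1}},\xi_t^{j_t})$, which is the second identity.

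The pairs are conditionally i.i.d.\ because $d_t$ is determined by $\F_{t-1}$. By \eqref{eq:proposal} and the definition of $\omega_t$, we have $\E[\omega_t^\ell f(\xi_t^\ell)|\F_{t-1}]=\mu_t[d_tf]$; apply this to $f/d_t$. Finally, for $t\ge1$ we have $d_t\ge\sigma_-/\bar\vartheta$ and $\mu_t[\1]\ge c_-/\sigma_+$, so $w_t^\ell/\mu_t[\1]\le\kappa\bar\omega\bar\vartheta/c_-=\kappa^{-2}K$. For $t=0$, this ratio is at most $\bar\omega/c_-\le\kappa^{-2}K$.
\end{proof}

Let $D(t,s)$ be the distance from $t$ to the interval $[s-r,s]$, and put
\begin{equation}
\label{eq:ct}
c_t=\sum_{s=r}^T\rho^{D(t,s)}\osc(h_s)\,,\qquad 0\le t\le T\,.
\end{equation}
The next lemma describes how $\Phi_\nu[S]$ depends on one measure of the family.

\begin{lemma}
\label{lem:site}
For every family $\nu$ and every $t$, there are bounded measurable functions $H_t>0$ and $f_t$, determined by $(\nu_u)_{u\ne t}$, such that
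\[
\Phi_\nu[S]=\frac{\nu_t[H_tf_t]}{\nu_t[H_t]}\,,\qquad
\sup H_t\le\kappa^2\inf H_t\,,\qquad \osc(f_t)\le c_t\,.
\]
\end{lemma}

\begin{proof}
Let $\nu^{t,x}$ be $\nu$ with $\nu_t$ replaced by $\delta_x$, and take $H_t(x)=\Gamma_{\nu^{t,x}}[\1]$ and $f_t(x)=\Phi_{\nu^{t,x}}[S]$. The identity is Fubini's theorem. The bound on $H_t$ holds because $x$ appears in at most two factors $m$.

By linearity, it remains to prove $\osc(f_t)\le\rho^{D(t,s)}\osc(h_s)$ when $S$ is the single term $h_s(x_{s-r:s})$. For $s-r\le t\le s$ this is clear, since $f_t(x)$ is an average of values of $h_s$.

Let $t<s-r$, so that $S$ does not depend on $x_{0:t}$. The integral over $x_{0:t-1}$ cancels between the numerator and the denominator of $f_t$, and the integral over $x_{0:t}$ cancels in $f_{t+1}$. Hence
\[
f_t(x)=\frac{\int m(x,y)f_{t+1}(y)\,\eta(\rmd y)}{\int m(x,y)\,\eta(\rmd y)}\,,
\]
where $\eta$ is the law of $x_{t+1}$ under the probability measure proportional to $\nu_{t+1}(\rmd x_{t+1})\prod_{u=t+2}^Tm(x_{u-1},x_u)\nu_u(\rmd x_u)$. Thus $f_t(x)$ is the mean of $f_{t+1}$ under a probability measure that is at least $\kappa^{-1}\eta=(1-\rho)\eta$, and $\eta$ does not depend on $x$. It follows that $\osc(f_t)\le\rho\osc(f_{t+1})$. Iterating up to time $s-r$ gives the claim.

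For $t>s$, reverse time. This only replaces $m(x,y)$ by $m(y,x)$ in \eqref{eq:Phi}, and the argument used nothing about $m$ except its bounds.
\end{proof}

\begin{proposition}
\label{prop:laplace}
Under A1--3, for $\Delta\in\{\Delta^N,\widetilde\Delta^N\}$ and every $\theta\in\mathbb R$,
\[
\log\E\big[\rme^{\theta\Delta}\big]\le|\theta|b+\theta^2v/2\,.
\]
\end{proposition}

\begin{proof}
\emph{The FFBS estimator.} For $-1\le t\le T$, let
\[
\nu^{(t)}=(\mu_0^N,\dots,\mu_t^N,\mu_{t+1},\dots,\mu_T)\,.
\]
By Lemma~\ref{lem:product}, $\Delta^N=\sum_{t=0}^TR_t$, where $R_t=\Phi_{\nu^{(t)}}[S]-\Phi_{\nu^{(t-1)}}[S]$ is $\F_t$-measurable. The families $\nu^{(t)}$ and $\nu^{(t-1)}$ differ only at time $t$. Lemma~\ref{lem:site} therefore gives functions $H_t$ and $f_t$, determined by $\F_{t-1}$, such that
\[
R_t=\frac{\mu_t^N[H_tf_t]}{\mu_t^N[H_t]}-\frac{\mu_t[H_tf_t]}{\mu_t[H_t]}\,.
\]
Put $W_\ell=w_t^\ell H_t(\xi_t^\ell)/\mu_t[H_t]$ and $Z_\ell=f_t(\xi_t^\ell)$. By \eqref{eq:weights} and the bound on $H_t$, we have $0<W_\ell\le K$, $\E[W_\ell|\F_{t-1}]=1$, and
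\[
R_t=\frac{\sum_\ell W_\ell Z_\ell}{\sum_\ell W_\ell}-\E[W_1Z_1|\F_{t-1}]\,.
\]
Lemma~\ref{lem:ratio}, applied given $\F_{t-1}$, bounds $\log\E[\rme^{\theta R_t}|\F_{t-1}]$ by the deterministic quantity $K^2(|\theta|c_t+\theta^2c_t^2)/N$. Conditioning successively, we get
\begin{equation}
\label{eq:forward}
\log\E\big[\rme^{\theta\Delta^N}\big]\le\frac{K^2}N\sum_{t=0}^T\big(|\theta|c_t+\theta^2c_t^2\big)\,.
\end{equation}

\emph{The FFBSi estimator.} Work given $\F_T$, and let $X_{0:T}$ have law $\Phi_{\mu^N}$. Given $X_{0:t}$, its law is $\Phi_\nu$ with $\nu=(\delta_{X_0},\dots,\delta_{X_t},\mu^N_{t+1},\dots,\mu^N_T)$. By Lemma~\ref{lem:site}, the conditional mean of $S(X_{0:T})$ is then $f_t(X_t)$, where $f_t$ is determined by $X_{0:t-1}$ and $\osc(f_t)\le c_t$. These conditional means form a martingale whose $t$-th increment, given $X_{0:t-1}$, lies in an interval of length $c_t$. Applying Hoeffding's lemma \eqref{eq:hoeffding} to each increment of each of the $N$ independent paths gives
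\begin{equation}
\label{eq:backward}
\log\E\big[\rme^{\theta(\widetilde\Delta^N-\Delta^N)}\,\big|\,\F_T\big]\le\frac{\theta^2}{8N}\sum_{t=0}^Tc_t^2\,.
\end{equation}
Since $\Delta^N$ is $\F_T$-measurable and $K\ge1$, \eqref{eq:forward} and \eqref{eq:backward} show that both errors satisfy
\begin{equation}
\label{eq:both}
\log\E\big[\rme^{\theta\Delta}\big]\le\frac{K^2}N\sum_{t=0}^T\big(|\theta|c_t+2\theta^2c_t^2\big)\,.
\end{equation}

\emph{Summing the coefficients.} The sum of $\rho^{D(t,s)}$ over either index is at most $r+1+2\rho/(1-\rho)\le2\kappa(r+1)$. The sum over $s$ is also at most $T-r+1$. By the Cauchy--Schwarz inequality,
\[
c_t^2\le2\kappa\{(r+1)\wedge(T-r+1)\}\sum_{s=r}^T\rho^{D(t,s)}\osc(h_s)^2\,.
\]
Summing this inequality and \eqref{eq:ct} over $t$ yields
\[
\sum_{t=0}^Tc_t\le2\kappa(r+1)\sum_{s=r}^T\osc(h_s)\,,\qquad
\sum_{t=0}^Tc_t^2\le4\kappa^2\Theta_{r,T}\sum_{s=r}^T\osc(h_s)^2\,.
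\]
Insert these bounds in \eqref{eq:both} and compare with \eqref{eq:bv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Lq}]
Proposition~\ref{prop:laplace}, used at $\theta$ and $-\theta$, gives
\begin{equation}
\label{eq:abs}
\E\big[\rme^{\theta(|\Delta|-b)}\big]\le2\rme^{\theta^2v/2}\,,\qquad\theta>0\,.
\end{equation}
For every real $y$, we have $(y\vee0)^q\le(q/(\rme\theta))^q\,\rme^{\theta y}$. Taking $\theta=\sqrt{q/v}$, we obtain
\[
\E\big[\{(|\Delta|-b)\vee0\}^q\big]\le2(qv/\rme)^{q/2}\le(qv)^{q/2}\,.
\]
Hence $\|\Delta\|_q\le b+\sqrt{qv}$. Inequality \eqref{eq:Lq} follows from \eqref{eq:bv}, from $K\geq 1$, and from $\sum_s\osc(h_s)\le\sqrt{T-r+1}\,(\sum_s\osc(h_s)^2)^{1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{th:exp}}
\label{sec:proof2}

Markov's inequality and \eqref{eq:abs} with $\theta=u/v$ give \eqref{eq:gauss}. If $\varepsilon\ge2b$, take $u=\varepsilon/2$ in \eqref{eq:gauss}. This bounds $\Prob\{|\Delta|>\varepsilon\}$ by $2\rme^{-\varepsilon^2/(8v)}$, which is the first term of \eqref{eq:exp}. If $\varepsilon<2b$, the second term of \eqref{eq:exp} is at least $8\rme^{-1/(32\kappa)}>1$, and there is nothing to prove.\qed

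\appendix

\section{Technical results}
\label{sec:app}

Hoeffding's lemma (\cite{Hoeffding}; see also \cite[Lemma~2.2]{BLM}) states that a centered random variable $Y$ with values in an interval of length $c$ satisfies
\begin{equation}
\label{eq:hoeffding}
\E[Y^2]\le c^2/4\qquad\text{and}\qquad\E[\rme^{\theta Y}]\le\rme^{\theta^2c^2/8}\quad\text{for all }\theta\in\mathbb R\,.
\end{equation}
It has the following counterpart for self-normalized averages.

\begin{lemma}
\label{lem:ratio}
Let $(W_\ell,Z_\ell)$, $1\le\ell\le N$, be i.i.d.\ pairs with $0<W_\ell\le K$ and $\E[W_\ell]=1$. Suppose that $Z_\ell$ takes values in an interval of length $c$, and let
\[
R=\frac{\sum_\ell W_\ell Z_\ell}{\sum_\ell W_\ell}-\E[W_1Z_1]\,.
\]
Then $\log\E[\rme^{\theta R}]\le K^2(|\theta|c+\theta^2c^2)/N$ for every $\theta\in\mathbb R$.
\end{lemma}

\begin{proof}
The case $c=0$ is trivial. After shifting and scaling the $Z_\ell$, we may assume that $c=1$ and $\E[W_1Z_1]=0$. The interval then contains $0$, so $|R|\le1$ and $W_\ell Z_\ell$ lies in an interval of length $K$. Thus
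\[
A=\frac1N\sum_{\ell=1}^NW_\ell Z_\ell\qquad\text{and}\qquad B=\frac1N\sum_{\ell=1}^N(W_\ell-1)
\]
are both averages of $N$ independent centered variables, each confined to an interval of length $K$. Since $R=A/(1+B)$,
\[
R=A-RB\,,\qquad\text{and so}\qquad|R|\le|A|+|B|\,.
\]
Put $y=\theta^2K^2/(2N)$. By \eqref{eq:hoeffding}, the Cauchy--Schwarz inequality and the convexity of $\cosh$,
\begin{align*}
|\E[R]|&=|\E[RB]|\le\E\big[|AB|+B^2\big]\le K^2/(2N)\,,\\
\E[\cosh(\theta R)]&\le\tfrac12\E[\cosh(2\theta A)]+\tfrac12\E[\cosh(2\theta B)]\le\rme^y\,.
\end{align*}
Finally, $\rme^x=2\cosh x-\rme^{-x}\le x+2\cosh x-1$. Therefore
\[
\E[\rme^{\theta R}]\le|\theta\E[R]|+2\rme^y-1\le|\theta\E[R]|+\rme^{2y}\le\exp\big(|\theta\E[R]|+2y\big)\,,
\]
and the last exponent is at most $K^2(|\theta|+\theta^2)/N$.
\end{proof}

\end{document}
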